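\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{\mathbb C}
\newcommand\T{\mathbb T}
\newcommand\rep{\mathcal R}
\newcommand\ot{\otimes}
\newcommand\one{\mathbf 1}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cK{\mathcal K}
\newcommand\cN{\mathcal N}
\newcommand\cP{\mathcal P}
\newcommand\fa{\mathfrak a}
\newcommand\fg{\mathfrak g}
\newcommand\fl{\mathfrak l}
\newcommand\fs{\mathfrak s}
\newcommand\fz{\mathfrak z}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
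\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ent}{Ent}

\title{Quantum subgroups of the compact quantum groups defined by biunitary matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe, up to finite index, all the compact matrix quantum groups satisfying a relation $Ru_{13}u_{23}=u_{23}u_{13}R$ with $R$ biunitary: their Hopf algebras are finite modules over $2$-cocycle twists of compact Lie groups. The Yang--Baxter equation is not assumed. We deduce a form of Larsen's alternative for the quantum subgroups of $U_N^+$, and apply it to $U_3^+$.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Faddeev, Reshetikhin and Takhtajan \cite{frt}, a standard way to produce a quantum group has been to replace the commutativity of the coordinates $u_{ij}$ by a relation
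\begin{equation}\label{rtt}
R\,u_{13}u_{23}=u_{23}u_{13}\,R,\qquad R\in M_N(\C)\ot M_N(\C).
\end{equation}
We consider the case where $R$ is \textbf{biunitary}, meaning that $R$ and its partial transpose are unitary. Let $U_R$ be the quantum subgroup of the free unitary quantum group $U_N^+$ defined by \eqref{rtt}. For $R=1$ this is $U(N)$, and a diagonal matrix of signs gives $U_{-1}(N)$. Every twist of a compact Lie group by a unitary $2$-cocycle, and every finite quantum group, is a quantum subgroup of some $U_R$.

The problem is to find what else can occur. The closest earlier results are the following.
\begin{enumerate}
\item Complete lists of quantum subgroups were obtained by Podle\'s \cite{po} for $SU_{-1}(2)$, and by Banica and Bichon \cite{bb} for $SO_{-1}(3)$.
\item Bichon and Yuncken \cite{by} proved that a non-classical quantum subgroup of $SU_{-1}(3)$ either is a twist of a compact group or embeds in $U_{-1}(2)$. They noticed that the irreducible ones all have a symmetric representation category, and that this fails for $U_{-1}(2)$.
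\item Involutive solutions of the Yang--Baxter equation lead to symmetric categories, to which the results of Doplicher and Roberts \cite{dr} and of Etingof and Gelaki \cite{eg} apply. The symmetry need not pass to quantum subgroups.
\item For the dual of a discrete group, \eqref{rtt} is a condition of non-negative curvature on a Cayley graph. Groups having a Cayley graph of non-negative Ollivier--Ricci curvature were recently shown to be virtually abelian, by Brena and Bru\`e \cite{brbr} and by Brena, Hutchcroft and M\"unch \cite{bhm}.
\end{enumerate}

We answer the question up to finite index, for every $N$ and every biunitary $R$.

\begin{theorem}\label{main}
Let $G$ be a compact matrix quantum group whose unitary fundamental matrix $u$ satisfies \eqref{rtt} with $R$ biunitary. Then $G$ is of Kac type, so that $G\subset U_R$. Moreover there are a compact Lie group $K$, with $\dim K\leq N^2$, and a unitary $2$-cocycle $\sigma$ on $\rep(K)$, such that $\rep(G)$ is a finitely generated module over a Hopf $*$-subalgebra isomorphic to $\rep(K)^\sigma$.
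\end{theorem}

In particular the dual of $G$ has polynomial growth, and $G$ is co-amenable by \cite{bv}. No cubic condition is imposed on $R$, so the Lie group and its symmetry have to be constructed.

For $G\subset U_N^+$, acting on $V=\C^N$, let $PG$ be the quantum group with fundamental representation $V\ot\bar V=\End(V)$. We call $G$ \textbf{primitive} if $\C$ and $\End(V)$ are the only invariant unital $*$-subalgebras of $\End(V)$. For such $G$ the finite index disappears, which gives a general form of the phenomenon noticed in \cite{by}.

\begin{theorem}\label{primitive}
Let $G\subset U_N^+$ be primitive. Assume that some fundamental matrix of $PG$ satisfies a relation \eqref{rtt} with $R$ biunitary; this holds whenever $G\subset U_R$ for a biunitary $R$. Then $PG$ is finite, or is a twist of a primitive closed subgroup of $PU(N)$.
\end{theorem}

A biunitary relation can be forced by dimensions alone. This yields a quantum version of Larsen's alternative \cite{ka}, in which no commutation relation is assumed.

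\begin{theorem}\label{larsen}
Let $G\subset U_N^+$, with $N\geq3$ and $PG$ infinite.
\begin{enumerate}
\item Assume that $V\ot\bar V$ is the sum of $\one$ and an irreducible representation, and that $V\ot V$ has a subrepresentation of dimension between $\binom N2$ and $\binom{N+1}2$. Then $PG$ is a twist of $PU(N)$.
\item Assume that each of $V\ot\bar V$ and $\bar V\ot V$ is the sum of $\one$ and two irreducible representations of dimension at least $\binom N2$. Then $PG$ is a twist of $PSO(N)$ or of $PO(N)$.
\end{enumerate}
\end{theorem}

For comparison, the recognition theorems of \cite{kw,ny} assume all the fusion rules of $SU(N)$, and those of \cite{bj,liu} bound the intertwiners of the third tensor power. In dimension three we obtain the following.

\begin{corollary}\label{three}
Let $G\subset U_3^+$ be primitive, with $PG$ infinite. Then at least one of the following holds.
\begin{enumerate}
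\item $PG$ is a twist of $SO(3)$ or of $PU(3)$.
\item The tensor squares decompose as for $U_3^+$ or $O_3^+$: the irreducible summands have dimensions $1+8$ for $V\ot\bar V$, and $9$ or $1+8$ for $V\ot V$.
\end{enumerate}
\end{corollary}

We do not classify the quantum groups in the second case, and our results say nothing about finite quantum groups.

The starting point is that $R$ gives a sharp bound on the entropy of the random walk on the dual of $G$. In the limit this produces a harmonic $1$-cocycle, whose rank bounds the growth of the dual. Related constructions for groups appear in \cite{eo}, and entropy on fusion algebras is studied in \cite{hi}. We then show that the cocycle passes through $R$. For scalar cocycles this is the known fact that conserved charges of dual-unitary circuits are solitons \cite{bkp}. In general it turns the quantum tangent space of the cocycle, in the sense of Woronowicz \cite{wo}, into an ordinary Lie algebra.

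Section 2 contains preliminary material. The cocycle is constructed in Section 3 and the Lie algebra in Section 4. Theorem \ref{main} is proved in Section 5, and the other results in Section 6.

\section{Preliminaries}

\subsection{Compact quantum groups and growth}
We refer to \cite{nt} for compact quantum groups and to \cite{egno} for tensor categories. We write $A=\rep(G)$ for the Hopf $*$-algebra of representative functions, $h$ for its Haar state, and $\Rep G$ for the category of finite-dimensional unitary representations. The matrix of a representation $U$ is $u^U$. An irreducible representation $\alpha$ has space $V_\alpha$, dimension $d_\alpha$ and character $\chi_\alpha$. The usual and normalized traces are $\Tr$ and $\tr$.

A \textbf{twist} of a compact group $K$ is a compact quantum group with Hopf $*$-algebra $\rep(K)^\sigma$, for a unitary $2$-cocycle $\sigma$. If $G$ is of Kac type and $\Rep G$ is unitarily monoidally equivalent to $\Rep K$, then the equivalence preserves dimensions, so $G$ is a twist of $K$ \cite{bdv}.

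Let $\cC$ be a rigid C$^*$-tensor category with simple unit, generated by a self-conjugate object $X\supset\one$. Let $B_m$ be the set of classes of simple summands of $X^{\ot m}$, and put
$$\gamma(m)=\sum_{a\in B_m}d(a)^2,\qquad \gr\cC=\liminf_m\frac{\log\gamma(m)}{\log m}.$$
This number does not depend on $X$. It is monotone for finitely generated full subcategories and superadditive for Deligne products. For a compact Lie group, $\gr\Rep K=\dim K$, the growth degree of the commutative algebra $\rep(K)$. Given a full tensor subcategory $\cK$, two simple objects $a,b$ lie in the same \textbf{coset} if $b\subset a\ot y$ for some $y\in\cK$.

\begin{lemma}\label{growth}
\begin{enumerate}
\item If $\cK\subset\cC$ is finitely generated and has infinitely many cosets, then $\gr\cC\geq\gr\cK+1$.
\item If $\cC$ is faithfully graded by $\mathbb Z^r$, then $\gr\cC\geq r$. If moreover the component $\cC_0$ has infinitely many simple objects, then $\gr\cC\geq r+1$.
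\end{enumerate}
\end{lemma}

\begin{proof}
Let $y$ be simple, let $T$ be a finite set of simple objects, and let $T'$ be the set of simple summands of the $y\ot b$, $b\in T$. Frobenius reciprocity gives $\sum_{b\in T}d(b)N_{yb}^a\leq d(y)d(a)$. Multiplying by $d(a)$ and summing over $a\in T'$, we get
\begin{equation}\label{translate}
\sum_{b\in T}d(b)^2\leq\sum_{a\in T'}d(a)^2.
\end{equation}

(1) If $B_m$ and $B_{m+1}$ meet the same cosets, the union of these cosets is stable under $X\ot-$, so there are no others. Hence $B_m$ meets at least $m$ cosets, and we apply \eqref{translate} to the balls of $\cK$.

(2) The set $B_m$ meets at least a constant times $m^r$ components, which gives the first assertion. By \eqref{translate}, it remains to show that $|B_m\cap\cC_0|$ grows at least linearly if $\cC_0$ is infinite. We adapt a classical argument for groups. Let $\cC^{(m)}$ be the subcategory generated by $B_m\cap\cC_0$. We are done if some $\cC^{(m)}$ is infinite, or if $\cC^{(m+2)}\neq\cC^{(m)}$ for all large $m$.

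Otherwise there are arbitrarily large $m$ such that $\cC^{(m)}=\cC^{(m+2)}$ is finite. Then $y\ot\cC^{(m)}\ot\bar y\subset\cC^{(m)}$ for $y\in B_1$. Choose a finite monoid presentation of $\mathbb Z^r$ on the alphabet $B_1$, with relations $\varrho=1$, and take $m$ so large that the words $\varrho$, read as tensor products, lie in $\cC^{(m)}$. For any words $v,w$,
$$v\varrho w\subset(v\varrho\bar v)(vw),\qquad vw\subset(v\bar\varrho\bar v)(v\varrho w).$$
So inserting or deleting a relator preserves membership in $\cC^{(m)}$. Hence $\cC_0=\cC^{(m)}$ is finite, a contradiction.
\end{proof}

\subsection{Crossings}
The \textbf{rotation} of a linear map $T:U_1\ot U_2\to U_3\ot U_4$ between finite-dimensional Hilbert spaces is the map $T^\circ:\bar U_3\ot U_1\to U_4\ot\bar U_2$ defined by
$$\langle e_j\ot\bar e_l,T^\circ(\bar e_i\ot e_k)\rangle=\langle e_i\ot e_j,T(e_k\ot e_l)\rangle.$$
Thus $T^{\circ\circ}$ is the transpose of $T$. We call $T$ \textbf{dual-unitary} if $T$ and $T^\circ$ are unitary. For a unitary $c:U\ot U'\to U'\ot U$, this is equivalent to either of the identities
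\begin{equation}\label{du}
(\id\ot\tr)(c(x\ot1)c^*)=\tr(x)1,\qquad(\tr\ot\id)(c(1\ot y)c^*)=\tr(y)1.
\end{equation}

\begin{definition}
A \textbf{crossing} is a dual-unitary intertwiner $U\ot U'\to U'\ot U$ between representations of $G$. We say that $U$ \textbf{has a crossing} if there is one with $U'=U$.
\end{definition}

The hypothesis of Theorem \ref{main} says exactly that $c=\mathrm{flip}\circ R$ is a crossing for the fundamental representation $V$. On $V^{\ot k}$, we write $x_j$ for an operator acting on the $j$th factor, and $c_j$ for $c$ acting on the factors $j,j+1$.

\begin{proposition}\label{kac}
If a fundamental representation of $G$ has a crossing, then $G$ is of Kac type.
\end{proposition}

\begin{proof}
Choose a basis in which the modular matrix $F$ of $u$ is diagonal. Then $h(u_{ij}a)=F_iF_j\,h(au_{ij})$, $\Tr F=\Tr F^{-1}$, and $F\ot F$ commutes with $c$. Let $y$ be the traceless part of $\log F$. Since $c$ commutes with $y_1+y_2$, and $cy_1c^*\perp y_1$ by \eqref{du}, we have
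$$\langle cy_1c^*,y_2\rangle=\langle y_1,y_1+y_2\rangle=\|y\|_2^2.$$
Hence $cy_1c^*=y_2$ and $cy_2c^*=y_1$. So the second identity in \eqref{du} also holds with $\tr$ replaced by the state $\varphi=\Tr(F^{-1}\,\cdot)/\Tr F$.

Fix $a\in A$ and put $f_k=(\id\ot h)(u^{\ot k}(1\ot a)(u^{\ot k})^*)$. These operators are uniformly bounded and commute with the $c_j$. The modular property gives $(\varphi\ot\id)(f_k)=f_{k-1}$, with $f_0=h(a)$.

Let $\varphi(x)=0$, and define $x^{(k)}=x_k$ and $x^{(j)}=c_jx^{(j+1)}c_j^*$. By induction, $x^{(j)}$ acts on the factors $j,\ldots,k$ and is killed by applying $\varphi$ to the $j$th one. So the $x^{(j)}$ are orthogonal for $\varphi^{\ot k}$, and they have the same norm. Moreover $\varphi^{\ot k}(f_kx^{(j)})=\varphi(f_1x)$ for every $j$. Bessel's inequality, with $k\to\infty$, gives $\varphi(f_1x)=0$.

Thus $f_1=h(a)1$, whose diagonal entries read $h(a\sum_jF_iF_ju_{ij}^*u_{ij})=h(a)$. As $a$ is arbitrary, $\sum_jF_iF_ju_{ij}^*u_{ij}=1$. Applying the counit gives $F=1$.
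\end{proof}

From now on $G$ is of Kac type, so that rotations of intertwiners are intertwiners. Crossings are then stable, in each of the two variables, under conjugation (by rotating), direct sums, and tensor products (by composing). The flip is a crossing with $\one$. Hence if $V$ has a crossing, so do $\one\oplus V\oplus\bar V$ and $V\ot\bar V$.

\subsection{Yetter--Drinfeld modules}
A unitary \textbf{Yetter--Drinfeld module} is an algebraic direct sum $Z$ of finite-dimensional unitary representations of $G$, with a $*$-representation $\pi$ of $A$ such that the unitaries
$$\tau_U^Z:U\ot Z\to Z\ot U,\qquad e_j\ot\zeta\mapsto\sum_i\pi(u^U_{ij})\zeta\ot e_i,$$
are intertwiners. They are natural in $U$, and $\tau^Z_{U\ot U'}=(\tau^Z_U\ot1)(1\ot\tau^Z_{U'})$. The finite-dimensional modules $Z$ form a braided rigid C$^*$-tensor category, the unitary Drinfeld centre of $\Rep G$. For these, $\tau^Z_U$ is a crossing, because $(u^U)^t$ is unitary.

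The basic example is $A\subset L^2(G)$, with left multiplication and the coaction $a\mapsto a_{(2)}\ot a_{(3)}S(a_{(1)})$. The ideal $\ker\varepsilon$ is a Yetter--Drinfeld submodule. Right multiplication by a character commutes with both structures.

\section{Entropy and harmonic cocycles}

In Sections 3 to 5, $V$ is a fundamental representation with a crossing $c$. After enlarging it as above, we assume that $V$ is self-conjugate and contains $\one$. We put $n=\dim V$ and $u=u^V$.

Let $m_k(\alpha)$ be the multiplicity of $\alpha$ in $V^{\ot k}$, and put
$$p_k(\alpha)=\frac{m_k(\alpha)d_\alpha}{n^k},\qquad f_k(\alpha)=\frac{p_k(\alpha)}{d_\alpha^2},\qquad\Ent_k=-\sum_\alpha p_k(\alpha)\log f_k(\alpha).$$
The commutant of $\End_G(V^{\ot k})$ is $\mathcal M_k=\bigoplus_{m_k(\alpha)>0}\End(V_\alpha)$, and $\tr$ gives its blocks the weights $p_k(\alpha)$. For $x\in\End(V)$, let $E_k(x)$ be the trace-preserving conditional expectation of $x_1$ onto $\mathcal M_k$. Norms $\|\cdot\|_p$ of matrices are taken for $\tr$.

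\begin{lemma}\label{fisher}
If $\tr x=0$, then $\|E_k(x)\|_2\leq k^{-1/2}\|x\|_2$ and $\|E_k(x)\|_4=O(k^{-1/2})$.
\end{lemma}

\begin{proof}
Put $x^{(1)}=x_1$, $x^{(j+1)}=c_jx^{(j)}c_j^*$ and $s_j=x^{(1)}+\cdots+x^{(j)}$. As the $c_j$ are unitary intertwiners, $E_k(x)$ is the conditional expectation of $s_k/k$. By \eqref{du}, $x^{(j)}$ acts on the first $j$ factors and has zero partial trace on the $j$th one. Hence $\|s_k\|_2^2=k\|x\|_2^2$.

For the second estimate we may assume $x=x^*$. Since $\tr(s_{j-1}^3x^{(j)})=0$, we have $\tr s_j^4=\tr s_{j-1}^4+O(1+\|s_{j-1}\|_2^2)$. So $\tr s_k^4=O(k^2)$.
\end{proof}

Consider the isometry
$$\Theta_k:\mathcal M_k\to L^2(G),\qquad(y_\alpha)\mapsto\sum_\alpha\sqrt{p_k(\alpha)}\,(\Tr\ot\id)((y_\alpha\ot1)u^\alpha),$$
and the unit vector $\xi_k=\Theta_k(1)=\sum_\alpha\sqrt{p_k(\alpha)}\chi_\alpha$. We write $u_x=(\tr\ot\id)((x\ot1)u)\in A$, so that $\varepsilon(u_x)=\tr x$. We fix an orthonormal basis $\mathcal B$ of the traceless matrices, consisting of self-adjoint elements.

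\begin{lemma}\label{expansion}
We have
\begin{align}
\Ent_k-\Ent_{k-1}&=\tfrac12\sum_{x\in\mathcal B}\|E_k(x)\|_2^2+O(k^{-3/2}),\label{ent}\\
u_x\xi_{k-1}&=\tr(x)\xi_k+\tfrac12\Theta_kE_k(x-\tr x)+O(k^{-1})\quad\text{in }L^2(G).\label{grad}
\end{align}
\end{lemma}

\begin{proof}
Let $q_{\alpha\beta}$ be the projection onto the $\beta$-isotypic part of $\bar V\ot V_\alpha$, and put
$$Z=\sum_{\alpha,\beta}\frac{f_{k-1}(\beta)}{f_k(\alpha)}\,q_{\alpha\beta}\in\End(\bar V)\ot\mathcal M_k.$$
We have $\tr(Zq_{\alpha\beta})=m_{k-1}(\beta)N_{V\beta}^\alpha d_\alpha/n^k$. This probability measure on pairs has marginals $p_k(\alpha)$ and $p_{k-1}(\beta)$. Hence $\tr Z=1$ and $\tr(Z\log Z)=\Ent_k-\Ent_{k-1}$.

Let $v$ run through a maximal family of isometric intertwiners $V_\alpha\to V\ot V_\beta$ with orthogonal ranges. The associated maps $\tilde v:\bar V\ot V_\alpha\to V_\beta$ satisfy $\sum_v\tilde v^*\tilde v=(d_\alpha/d_\beta)q_{\alpha\beta}$, by Schur's lemma. Equivalently,
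$$d_\beta\sum_vv^*(x\ot1)v=nd_\alpha(\tr\ot\id)((x^t\ot1)q_{\alpha\beta}).$$
On the other hand,
$$E_k(x)_\alpha=\sum_{\beta,v}\frac{m_{k-1}(\beta)}{m_k(\alpha)}v^*(x\ot1)v,\qquad u_x\chi_\beta=\frac1n\sum_{\alpha,v}(\Tr\ot\id)\big((v^*(x\ot1)v\ot1)u^\alpha\big).$$
Combining these formulas gives
$$E_k(x)=(\tr\ot\id)((x^t\ot1)Z),\qquad u_x\xi_{k-1}=\Theta_k\big((\tr\ot\id)((x^t\ot1)\sqrt Z)\big).$$
In particular $Z-1=\sum_{x\in\mathcal B}x^t\ot E_k(x)$, so $\|Z-1\|_4=O(k^{-1/2})$ by Lemma \ref{fisher}. Both assertions now follow from the expansions, uniform in $t\geq0$,
$$t\log t=(t-1)+\tfrac12(t-1)^2+O(|t-1|^3),\qquad\sqrt t=1+\tfrac12(t-1)+O((t-1)^2).$$
\end{proof}

\begin{lemma}\label{almost}
For $a\in A$ we have $\|(a-\varepsilon(a))\xi_k\|_2=O(k^{-1/2})$. For $P=\chi_V/n$ we have $\|(1-P)\xi_k\|_2=o(k^{-1/2})$.
\end{lemma}

\begin{proof}
Since $V\supset\one$, the unit of $A$ is one of the $u_x$, so \eqref{grad} gives $\xi_{k-1}=\xi_k+O(k^{-1/2})$. The first assertion follows for all the $u_x$, and then for their products.

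The element $P$ is self-adjoint with spectrum in $[-1+2/n,1]$, so $\|P^m(1-P)^{1/2}\|=O(m^{-1/2})$. Also
$$\|(1-P)^{1/2}\xi_k\|_2^2=\frac1{2n}\sum_{i,j}\|(u_{ij}-\delta_{ij})\xi_k\|_2^2=O(k^{-1}).$$
For fixed $m$, \eqref{grad} gives $\xi_k=P^m\xi_{k-m}+O(m/k)$. Hence $\limsup_k\sqrt k\,\|(1-P)\xi_k\|_2=O(m^{-1/2})$, and $m$ is arbitrary.
\end{proof}

\begin{proposition}\label{cocycle}
There is a unitary Yetter--Drinfeld module $(H,\pi)$, quotient of $\ker\varepsilon$, such that the map $\eta:A\to H$, $a\mapsto[a-\varepsilon(a)]$, has the following properties.
\begin{enumerate}
\item It is \textbf{harmonic}: $\eta(\chi_V)=0$.
\item The space $\{x\in\End(V)\mid\eta(u_x)=0\}$ is stable under the adjoint.
\item The codimension $d$ of this space satisfies $\gr\Rep G\leq d$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{almost}, the forms $k\langle a\xi_{k-1},b\xi_{k-1}\rangle$ on $\ker\varepsilon$ are pointwise bounded. Choose a subsequence along which they converge, and along which $k(\Ent_k-\Ent_{k-1})$ tends to its upper limit. Each form makes left multiplication a $*$-representation and makes the coaction unitary, since $\xi_{k-1}$ is a linear combination of characters. Let $H$ be the quotient by the null space of the limit form.

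Then (1) follows from Lemma \ref{almost}. For traceless $x$, \eqref{grad} and Lemma \ref{fisher} give
$$\|\eta(u_x)\|^2=\tfrac14\lim k\|E_k(x)\|_2^2\leq\tfrac14\|x\|_2^2.$$
This proves (2). This quadratic form has rank $d$, so its trace is at most $d/4$, and \eqref{ent} gives
\begin{equation}\label{entbound}
\Ent_k\leq(d/2+o(1))\log k.
\end{equation}

To prove (3) we average over balls, as in \cite{csc}. Fix a small $\delta>0$ and put $k=\lceil m^2/\delta^2\rceil$. By telescoping, the operator $e\mapsto(u^{\ot m}-1)(e\ot\xi_k)$ has norm at most $Cm/\sqrt k\leq C\delta$, with $C$ independent of $m$ and $\delta$. Hence the element $z=\gamma(m)^{-1}\sum_{\alpha\in B_m}d_\alpha\chi_\alpha$ satisfies $\|z\xi_k-\xi_k\|_2\leq C\delta$. Also $\|z\|_2=\gamma(m)^{-1/2}$.

Let $T$ be the set of $\alpha$ with $f_k(\alpha)\geq1/(\delta^2\gamma(m))$, and let $\xi_T=\sum_{\alpha\in T}\sqrt{p_k(\alpha)}\chi_\alpha$. The operator norm of $\xi_T$ is at most $(\sum_Td_\alpha^2)^{1/2}\leq\delta\gamma(m)^{1/2}$. Therefore
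$$p_k(T)=\langle\xi_k,\xi_T\rangle\leq C\delta+\|z^*\xi_T\|_2\leq(C+1)\delta.$$
Since $f_k\leq1$, it follows that $\Ent_k\geq(1-(C+1)\delta)\log(\delta^2\gamma(m))$. We compare with \eqref{entbound}, let $m\to\infty$, and then let $\delta\to0$.
\end{proof}

\section{The Lie algebra}

We keep $H$, $\eta$ and $d$ as in Proposition \ref{cocycle}, and write $\tau=\tau^H$. The maps
$$Q_U:U\to H\ot U,\qquad e_j\mapsto\sum_i\eta(u^U_{ij})\ot e_i,$$
are intertwiners, natural in $U$. The identity $\eta(ab)=\pi(a)\eta(b)+\eta(a)\varepsilon(b)$ reads
\begin{equation}\label{leibniz}
Q_{U\ot U'}=Q_U\ot1+(\tau_U\ot1)(1\ot Q_{U'}).
\end{equation}
The next lemma says that a crossing exchanges the two terms of this sum.

\begin{lemma}\label{pass}
For any crossing $b:V\ot U\to U\ot V$ we have
\begin{align}
(1\ot b)(Q_V\ot1)&=(\tau_U\ot1)(1\ot Q_V)b,\label{pass1}\\
(1\ot b)(\tau_V\ot1)(1\ot Q_U)&=(Q_U\ot1)b.\label{pass2}
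\end{align}
\end{lemma}

\begin{proof}
Write these equations as $X=X'$ and $Y=Y'$. Naturality and \eqref{leibniz} give $X+Y=X'+Y'$. For the Hilbert--Schmidt product,
$$\langle X,Y\rangle=\Big\langle\sum_{i,j}\pi(u_{ij}^*)\eta(u_{ij}),\eta(\chi_U)\Big\rangle=-\langle\eta(\chi_V^*),\eta(\chi_U)\rangle=0.$$
By harmonicity, the components of $Q_V$ along $H$ are traceless matrices, so \eqref{du} gives $\langle X,Y'\rangle=0$. Hence $\langle X,X'\rangle=\|X\|^2$. Since $\|X\|=\|X'\|$, we get $X=X'$, and then $Y=Y'$.
\end{proof}

Let $\cE$ be the full rigid tensor subcategory generated by $H$ in the category of unitary Yetter--Drinfeld modules.

\begin{proposition}\label{symmetric}
We have $\dim H=d$. There is a compact Lie group $L$ and a unitary braided equivalence $\cE\simeq\Rep L$, under which $H$ is a faithful representation. For $Z\in\cE$, the map $Q_Z$ is a morphism of $\cE$.
\end{proposition}

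\begin{proof}
By \eqref{pass1} with $b=c$, the span of the $\eta(u_{ij})$ contains all the $\pi(u_{ij})\eta(u_{kl})$. So this span is $H$, and $\dim H=d$.

We may now apply \eqref{pass1} with $U=H$ and $b=\tau_V$. Put $X=(1\ot\tau_V)(Q_V\ot1)$. Naturality of $\tau$ gives $(1\ot Q_V)\tau_V=(\tau_H\ot1)X$, so that $X=(\tau_H^2\ot1)X$. Thus $\tau_H^2$ fixes all the vectors $\sum_i\eta(u_{ij})\ot\pi(u_{mi})\zeta$. Replacing $\zeta$ by $\pi(u_{ml}^*)\zeta$ and summing over $m$, we see that it fixes $\eta(u_{lj})\ot\zeta$. Hence $\tau_H^2=1$, and $\cE$ is symmetric.

The twist $(\id\ot\Tr)(\tau_H)$ sends $[a]$ to $[a_{(3)}S(a_{(1)})a_{(2)}]=[a]$, so it is trivial. By the Doplicher--Roberts theorem \cite{dr}, a symmetric rigid C$^*$-tensor category with simple unit and trivial twist is the representation category of a compact group. This gives $L$.

Finally, \eqref{pass2} with $b=\tau^Z_V$ says that $Q_Z$ commutes with the action of the $u_{ij}$.
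\end{proof}

Let $\fg$ be the $L$-module corresponding to $\bar H$, and let $\fl$ be the complexified Lie algebra of $L$. Transported to $\Rep L$, the maps $Q_Z$ become equivariant maps $W\to\fg^*\ot W$. By \eqref{leibniz}, evaluating at $t\in\fg$ gives a natural derivation of the forgetful functor, that is, an element $\rho(t)\in\fl$. The map $\rho:\fg\to\fl$ is $L$-equivariant.

Define $\mu:\bar H\to\End(V)$ by $\mu(\bar\zeta)=(\langle\zeta,\cdot\rangle\ot1)Q_V$. It is an injective intertwiner. Its image is the annihilator, for the trace pairing, of the space in Proposition \ref{cocycle}(2). So the unital algebra $\mathcal A$ generated by this image is a $*$-algebra.

\begin{proposition}\label{lie}
The algebra $\mathcal A$ is an algebra in $\cE$. The corresponding $L$-algebra $\fa$ is semisimple and generated by $\fg\subset\fa$, and $[t,t']=\rho(t)t'$ for $t,t'\in\fg$. Moreover $\fg=\fz\oplus\fs$, where $\fz=\ker\rho$ is central in $\fa$ and fixed by the identity component $L^0$, and $\rho$ maps $\fs=[\fg,\fg]$ bijectively onto $\fl$. In particular $d=\dim\fz+\dim L$.
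\end{proposition}

\begin{proof}
Extend $\mu$ multiplicatively to the tensor algebra $T(\bar H)$, which is a Yetter--Drinfeld module. Write the inverse of $\tau_V^{T(\bar H)}$ as $y\ot e_j\mapsto\sum_ie_i\ot\theta_{ij}(y)$. Then $\theta_{ij}(\bar\zeta)=\overline{\pi(u_{ij})^*\zeta}$ and $\theta_{ij}(yy')=\sum_k\theta_{ik}(y)\theta_{kj}(y')$. Equation \eqref{pass1} with $b=c$ says that
$$c(\mu(y)\ot1)c^*=\sum_{i,j}e_{ij}\ot\mu(\theta_{ij}(y))$$
for $y\in\bar H$. Both sides are multiplicative, so this holds for all $y$. Hence $\ker\mu$ is a Yetter--Drinfeld submodule, and $\mathcal A$ is an algebra in $\cE$. The radical of $\fa$ is $L$-stable, so it corresponds to a nilpotent ideal of the $*$-algebra $\mathcal A$, and it vanishes.

Naturality of $Q$ with respect to the intertwiner $Q_V$, together with \eqref{leibniz}, gives
$$(Q_H\ot1)Q_V=((1-\tau_H)\ot1)(1\ot Q_V)Q_V.$$
This is an equality of two morphisms $\bar H\ot\bar H\to\mathcal A$ of $\cE$. In $\Rep L$ it reads $\rho(t)t'=tt'-t't$.

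It follows that $\fz$ is central in $\fa$. The connected group $L^0$ acts trivially on the centre of a semisimple algebra, hence on $\fz$. Now $\rho(\fg)$ is an ideal of $\fl$, and $\fg\simeq\fz\oplus\rho(\fg)$ as an $L$-module. So the centralizer of $\rho(\fg)$ in $\fl$ acts trivially on $\fg$, and it vanishes because $\fg$ is faithful. As $\fl$ is reductive, we conclude that $\rho(\fg)=\fl$ is semisimple. The remaining assertions follow, since $[\fg,\fg]=\fl\cdot\fg$.
\end{proof}

\section{Quantum subgroups of $U_R$}

In this section we prove Theorem \ref{main}. The group $L$ accounts for $\fs$, and we still have to find a torus accounting for $\fz$. We first remove the finite group $\Gamma=L/L^0$ by de-equivariantization, for which we refer to \cite[\S4.2]{dgno}.

Let $B\in\cE$ be the commutative algebra of functions on $\Gamma$, and let $\cD$ be the category of $B$-modules in $\Rep G$. It is a rigid C$^*$-tensor category, whose unit need not be simple. The group $\Gamma$ acts on it, and the equivariantization $\cD^\Gamma$ is equivalent to $\Rep G$. The functor $\Phi=B\ot-$ is a unitary tensor functor, and every object of $\cD$ is a summand of some $\Phi(U)$. The same construction applied to $\cE$ gives $\Rep L^0$. So there is a $\Gamma$-equivariant braided functor $\Psi$ from $\Rep L^0$ to the centre of $\cD$, with $\Phi(Z)=\Psi(Z|_{L^0})$ for $Z\in\cE$.

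The simple summands $\one_i$ of the unit of $\cD$ are permuted transitively by $\Gamma$. Fix one of them, $\one_o$, with stabilizer $\Gamma_o$, and put $\cD_{ij}=\one_i\ot\cD\ot\one_j$. Then
\begin{equation}\label{corner}
(\cD_{oo})^{\Gamma_o}\simeq\Big(\bigoplus_i\cD_{ii}\Big)^\Gamma\subset\Rep G
\end{equation}
is a full tensor subcategory. The dimensions of the simple summands of $\one_o\ot\Phi(\alpha)\ot\one_o$ add up to at most $d_\alpha$. Hence, by Proposition \ref{cocycle}(3), every finitely generated subcategory of $\cD_{oo}$ has $\gr\leq d$.

Since $\fl$ acts trivially on $B$, we have $Q_B=0$. So for $a\in\cD$, the map $Q_a$ is a morphism $a\to\Psi(\fg^*)\ot a$ of $\cD$. It is natural in $a$ and still satisfies \eqref{leibniz}. We write $Q=Q^\fz+Q^\fs$ according to $\fg=\fz\oplus\fs$. As $L^0$ acts trivially on $\fz$, the map $Q^\fz_a$, for $a$ simple, is given by a \textbf{weight} $w(a)\in\fz^*$. By \eqref{leibniz}, weights add under tensor products.

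\begin{lemma}\label{weights}
The weights of the simple objects $y\in\cD_{oo}$ with $Q^\fs_y=0$ span $\fz^*$.
\end{lemma}

\begin{proof}
We first show that the weights of all the simple objects of $\cD_{oo}$ span $\fz^*$. Suppose that they vanish at $t\in\fz$. Let $I$ be the set of indices $i$ with $\cD_{oi}\neq0$. By additivity there is a function $\phi$ on $I$ such that $w(a)(t)=\phi(j)-\phi(i)$ for simple $a\in\cD_{ij}$.

The partial trace of $Q_V$ is $\eta(\chi_V)=0$. Applying $\Phi$, we get for each $i\in I$ a relation $\sum_a\kappa_aw(a)=0$, where $a$ runs through the simple summands of $\one_i\ot\Phi(V)$ and all $\kappa_a$ are positive. These summands define a finite strongly connected graph on $I$, so $\phi$ is constant by the maximum principle. Thus $t$ acts as zero on $\one_o\ot\Phi(V)$. But $\Phi(\mu)$ is injective, and in particular it is injective on $\fz\ot\one_o$. Hence $t=0$.

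Now write $\fa=\bigoplus_\lambda\End(W_\lambda)$. Each block is $L^0$-stable, and $\fz$ acts on $W_\lambda$ by scalars. The object $\Phi(V)$ is a module over $\Psi(\fa)$, and $Q_{\Phi(V)}$ is given by the action of $\fg\subset\fa$. Let $\Phi(V)=\bigoplus_\lambda X_\lambda$ be its decomposition along the blocks. Any simple object $a\in\cD_{oo}$ is a summand of some
$$X=\one_o\ot X_{\lambda_1}\ot\cdots\ot X_{\lambda_m}\ot\one_o,$$
and all the simple summands of $X$ have weight $w(a)$.

Put $W=W_{\lambda_1}\ot\cdots\ot W_{\lambda_m}$ and $p=\dim W$. Using the half-braidings, $X^{\ot p}$ is a non-zero module over $\Psi(\End(W^{\ot p}))$. By \eqref{leibniz}, $Q$ is given on it by the tensor product action of $\fg$ on $W^{\ot p}$. The antisymmetrizer $e\in\End(W^{\ot p})$ is an $L^0$-invariant idempotent, so it defines an idempotent endomorphism of $X^{\ot p}$. This endomorphism is non-zero, because $e$ generates the matrix algebra as an ideal. Since $\fs=[\fg,\fg]$ acts trivially on the line $\Lambda^pW$, the map $Q^\fs$ vanishes on its image. Any simple summand $y$ of this image has $Q^\fs_y=0$ and $w(y)=p\,w(a)$.
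\end{proof}

Choose finitely many such objects $y$ whose weights span $\fz^*$. Let $\cN\subset\cD_{oo}$ be the full rigid tensor subcategory generated by their $\Gamma_o$-orbits. Then $Q^\fs=0$ on $\cN$. The weights give a faithful grading of $\cN$ by a free abelian group $\Lambda\subset\fz^*$ of finite rank $r\geq\dim\fz$.

\begin{lemma}\label{invertible}
The tensor functor $\Rep L^0\boxtimes\cN\to\cD_{oo}$, $W\boxtimes y\mapsto\Psi(W)\ot y$, is fully faithful. The classes of invertible objects of $\cN$ contain a $\Gamma_o$-stable free abelian group $M$ of rank $r$.
\end{lemma}

\begin{proof}
If $W$ is a non-trivial irreducible representation of $L^0$, the map $W\to\fs^*\ot W$ given by the Lie algebra action is injective. So $Q^\fs$ is injective on $\Psi(W)$, and naturality gives $\Hom(y,\Psi(W))=0$ for $y\in\cN$. The first assertion follows by Frobenius reciprocity.

Consequently $\dim L+\gr\cN\leq d=\dim L+\dim\fz$. By Lemma \ref{growth}(2), $r=\dim\fz$ and $\cN_0$ is a fusion category.

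Each component $\cN_w$ is an indecomposable left $\cN_0$-module category. A fusion category has only finitely many of these up to equivalence, by Ocneanu rigidity \cite[\S9.1]{egno}. An equivalence $\cN_w\simeq\cN_{w'}$ sending a simple object $a$ to $b$ identifies the internal endomorphism algebras $a\ot\bar a$ and $b\ot\bar b$. Then $\bar a\ot_{a\ot\bar a}b$ is invertible, of degree $w'-w$. So the degrees of the invertible objects form a subgroup of finite index in $\Lambda$.

The group of invertible objects is therefore an extension of $\mathbb Z^r$ with finite kernel, and its centre has finite index. We take for $M$ the group of $q$th powers of the centre, where $q$ kills its torsion.
\end{proof}

Let $\cP\subset\cN$ be the pointed subcategory with simple objects $M$. Let $\mathrm{Hilb}_M=\Rep\widehat M$ be the category of finite-dimensional $M$-graded Hilbert spaces, with the strict action of $\Gamma_o$ coming from its action on $M$.

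\begin{lemma}\label{torus}
After replacing $M$ by a non-zero multiple, $\cP$ is $\Gamma_o$-equivariantly and unitarily monoidally equivalent to $\mathrm{Hilb}_M$.
\end{lemma}

\begin{proof}
Through the fibre functor of $G$, the finite-dimensional modules over the C$^*$-algebra $B$ form a $\cD$-module category with finitely many simple objects. Cutting by $\one_o$ gives a non-zero $\cP$-module category with finitely many simple objects. The stabilizer of one of them has finite index in $M$, and the associator of $\cP$ is cohomologically trivial on it. So we may assume that $\cP=\mathrm{Hilb}_M$ as a C$^*$-tensor category.

The tensor structures of the functors by which $\Gamma_o$ acts define a class in $H^1(\Gamma_o,H^2(M,\T))$. When this class vanishes, we can change the identification by a $2$-cocycle on $M$ so that these functors become the strict ones. The coherence isomorphisms of the action then define a class in $H^2(\Gamma_o,\widehat M)$. When this second class vanishes too, the action is equivalent to the strict one.

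Let $q=|\Gamma_o|$. Restriction to $qM\simeq M$ acts by the power $q^2$ on $H^2(M,\T)=\Hom(\Lambda^2M,\T)$, and by the power $q$ on $\widehat M$. Since $q$ annihilates the cohomology of $\Gamma_o$ in positive degrees, two such restrictions remove both classes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The quantum group $G$ is of Kac type by Proposition \ref{kac}. Let $L_o$ be the preimage of $\Gamma_o$ in $L$, and put $K=\widehat M\rtimes L_o$. This is a compact Lie group of dimension $r+\dim L=d$. Lemmas \ref{invertible} and \ref{torus}, together with \eqref{corner}, give a fully faithful unitary tensor functor
$$\Rep K\simeq(\Rep L^0\boxtimes\Rep\widehat M)^{\Gamma_o}\longrightarrow(\cD_{oo})^{\Gamma_o}\subset\Rep G.$$
The coefficients of the representations in its image span a Hopf $*$-subalgebra isomorphic to some $\rep(K)^\sigma$. Since $\gr\Rep G\leq d=\gr\Rep K$, Lemma \ref{growth}(1) shows that $\Rep K$ has finitely many cosets. The coefficients of a set of coset representatives generate $A$ as a right module over this subalgebra.

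It remains to bound $d$. Let $V_0\subset V$ be the original representation, of dimension $N$. By construction, the crossing of $V$ maps $V_0\ot V$ onto $V\ot V_0$. So \eqref{pass1} shows that the span of the $\eta(u^{V_0}_{ij})$ is $\pi$-invariant. It contains the vectors $\eta(u^{V_0*}_{ij})=-\sum_k\pi(u^{V_0*}_{kj})\eta(u^{V_0}_{ki})$, so it equals $H$. Hence $d\leq N^2$.
\end{proof}

\begin{remark}
The unitarity assumptions cannot be dropped. The flip $R$ is unitary and imposes no relation on $U_N^+$. The quantum group $O_N^+$, $N\geq3$, satisfies \eqref{rtt} for a Temperley--Lieb matrix $R$ which is invertible and has invertible partial transpose. In both cases the dual has exponential growth.
\end{remark}

\begin{remark}
Theorem \ref{main} applies to every quantum permutation group whose fundamental matrix commutes with an $N\times N$ complex Hadamard matrix $(\omega_{ij})$. Indeed the matrix with entries $\langle e_i\ot e_j,c(e_k\ot e_l)\rangle=N^{-1}\omega_{ij}\omega_{ik}\omega_{jl}\omega_{kl}$ is then a crossing.
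\end{remark}

\section{Application to primitive quantum subgroups of $U_N^+$}

In this section $G\subset U_N^+$, and $V=\C^N$ is its defining representation.

\begin{proof}[Proof of Theorem \ref{primitive}]
If $V$ has a crossing, then so does $V\ot\bar V$, which proves the assertion about $U_R$. Assume that $PG$ is infinite, and apply Sections 3 and 4 to it. Then $d\geq\gr\Rep PG\geq1$, so $\eta\neq0$.

Let $\cK\subset\Rep PG$ be the full rigid tensor subcategory generated by $H$. For $Z,Z'\in\cE$, the symmetry $\tau^{Z'}_Z=(\tau^Z_{Z'})^{-1}$ is natural in each variable for all $PG$-intertwiners. So it extends to $\cK$, and $\cK\simeq\Rep K$ for a compact group $K$ by \cite{dr}. We claim that $D=\End(V)$ lies in $\cK$.

The space $H\ot D$ is a $D$-bimodule, the left action being defined through $\tau_D$. By naturality and \eqref{leibniz}, $Q_D$ is a derivation. The separability idempotent $N^{-1}\sum e_{ij}\ot e_{ji}$ is invariant, and using it we get
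$$Q_D(x)=q\cdot x-x\cdot q,\qquad q=N^{-1}\sum_{i,j}Q_D(e_{ij})\cdot e_{ji},$$
where $q\in H\ot D$ is an invariant vector.

Suppose that $q=\zeta\ot1$. Since $D$ is fundamental for $PG$, we then have $\eta(a)=\varepsilon(a)\zeta-\pi(a)\zeta$ for all $a$. For the fundamental matrix $u$ of $PG$ used in Section 3, harmonicity gives $\sum\|\eta(u_{ij})\|^2=2\,\mathrm{Re}\langle\zeta,\sum\eta(u_{ii})\rangle=0$, a contradiction.

So $D\ominus\C1$ has a summand in common with $\bar H$. The largest subrepresentation of $D$ lying in $\cK$ is an invariant $*$-subalgebra, and it equals $D$ by primitivity. This proves the claim, and $\Rep PG=\cK$.

Under the equivalence, $D$ corresponds to a C$^*$-algebra of dimension $N^2$ on which $K$ acts faithfully, with no non-trivial invariant unital $*$-subalgebra. This algebra is not commutative, since $K$ is infinite. So its centre is $\C$, and $K\subset PU(N)$ is primitive.
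\end{proof}

We need two standard facts. First, by Bisch's description of intermediate subfactors \cite{bi}, rotation of the associated projections gives a bijection between the invariant unital $*$-subalgebras of $\End(V)$ and those of $\End(\bar V)$, when $V$ is irreducible. It sends dimension $m$ to dimension $N^2/m$. Second, an irreducible semisimple subalgebra of $\mathfrak{sl}_N$ of dimension at least $\binom N2$ is conjugate to $\mathfrak{sl}_N$, $\mathfrak{so}_N$ or $\mathfrak{sp}_N$.

Note also that the Lie algebra of an infinite primitive closed subgroup of $PU(N)$ generates $M_N(\C)$. It is therefore irreducible and semisimple.

\begin{proof}[Proof of Theorem \ref{larsen}]
(1) Clearly $G$ is primitive. Let $p$ be the projection onto the given subrepresentation of $V\ot V$. As $|2\Tr p-N^2|\leq N$, we can choose $\lambda\in\T$ such that the unitary $c=p+\lambda(1-p)$ has $|\Tr c|=N$.

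The rotation $c^\circ:\bar V\ot V\to V\ot\bar V$ is an intertwiner. Both representations are sums of $\one$ and an irreducible one, since their endomorphism spaces correspond under rotation. On $\one$, the map $c^\circ$ is isometric, because $|\Tr c|=N$. On the complement it is a multiple of an isometry, with squared Hilbert--Schmidt norm $N^2-1$. So $c^\circ$ is unitary, and $c$ is a crossing.

By Theorem \ref{primitive}, $PG$ is a twist of an infinite group $K\subset PU(N)$ acting irreducibly on $\mathfrak{sl}_N$. Hence $K=PU(N)$.

(2) A non-trivial invariant subalgebra of $\End(V)$ would have dimension greater than $N^2/3$. It would give one of dimension $2$ in $\End(\bar V)$, which the hypothesis excludes. So $G$ is primitive.

Let $E$ denote $N$ times the projection onto $\one$, in $V\ot\bar V$ or in $\bar V\ot V$. Rotation exchanges $1$ and $E$. Transposition is a $*$-preserving involution of the orthogonal complement of $\{1,E\}$ in $\End_G(V\ot\bar V)$. So this complement contains a self-adjoint $s$ with $s^{\circ\circ}=\pm s$ and $\Tr s^2=N^2-1$. Then $s^\circ=\omega s'$, with $\omega\in\T$ and $s'$ self-adjoint.

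The operator $s$ vanishes on $\one$. On the complement it has two eigenvalues, whose multiplicities $m_1,m_2\geq\binom N2$ add up to $N^2-1$. Since $\Tr s=0$, it satisfies there
$$s^2=1+as,\qquad a^2=\frac{(m_1-m_2)^2}{m_1m_2}\leq\frac4{N(N+2)}.$$
The same holds for $s'$, with a constant $a'$.

For $t\in[1/(N+1),1]$ put $z=\sqrt{1-t^2}$. Then $|a|z/2$ and $|a'|z/2$ are at most $1/(N+1)$. So we can choose complex numbers $x,y$, continuously in $t$, with
$$|x|=|y|=t,\qquad\mathrm{Re}\,x=-az/2,\qquad\mathrm{Re}(\bar\omega y)=-a'z/2.$$
The intertwiners $T=x+yE+zs$ and $T^\circ=y+xE+z\omega s'$ are unitary on the complement of $\one$. On $\one$ they act by $x+Ny$ and $y+Nx$, which have the same modulus. This modulus is at most $1$ for $t=1/(N+1)$, and at least $N-1$ for $t=1$. So $T$ is dual-unitary for some $t$, and then $T^\circ_{23}T_{12}T_{34}T^\circ_{23}$ is a crossing for $V\ot\bar V$.

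By Theorem \ref{primitive}, $PG$ is a twist of an infinite primitive group $K\subset PU(N)$. Its complexified Lie algebra is an irreducible summand of the $K$-module $\mathfrak{sl}_N$, of dimension at least $\binom N2$ and less than $\binom{N+1}2$. So it is $\mathfrak{so}_N$, and $PSO(N)\subset K\subset PO(N)$ up to conjugacy.
\end{proof}

\begin{proof}[Proof of Corollary \ref{three}]
An invariant line in $\End(V)$ is spanned by a unitary, which generates a commutative invariant subalgebra. So $\C1$ is the only one.

Suppose that $\End(V)$ has an irreducible summand $U$ of dimension $2$. Then $U\ot V\supset V$ is reducible, so $\bar U\ot U$ and $V\ot\bar V$ share a non-trivial irreducible summand. It is self-conjugate, of dimension $2$ or $3$. In the second case $\End(V)$ has type $1+2+3+3$, so $U$ is itself self-conjugate. We may therefore assume that $U$ is self-conjugate.

By primitivity, $U$ is fundamental for $PG$. If $e$ is the projection onto $\one\subset U\ot U$, then $1-2e$ satisfies \eqref{du}, so $U$ has a crossing. By Theorem \ref{primitive}, $PG$ is a twist of an infinite primitive subgroup of $PU(3)$, that is, of $SO(3)$ or $PU(3)$. Neither has an irreducible representation of dimension $2$, a contradiction.

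The same arguments apply to $\bar V$. Hence $V\ot\bar V$ and $\bar V\ot V$ have type $1+8$, $1+3+5$ or $1+4+4$, and by rotation one has type $1+8$ exactly when the other does. If neither does, Theorem \ref{larsen}(2) shows that $PG$ is a twist of $SO(3)$.

Assume finally that the type is $1+8$. Let $Y\subset V\ot V$ be irreducible, with $\dim Y>1$. Then $\bar V\ot Y\supset V$ is reducible, so $Y\ot\bar Y$ contains the summand of dimension $8$, and $\dim Y\geq3$. Thus either $V\ot V$ has type $9$ or $1+8$, or it has a subrepresentation of dimension $3$ or $4$, since it has at most two summands. In the latter case Theorem \ref{larsen}(1) shows that $PG$ is a twist of $PU(3)$.
\end{proof}

\end{document}
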